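\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{A sharp asymptotic bound for zero-one solutions of quadratic congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero-sum problems, congruences in zero-one variables, set systems, OR function}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\g{\mathsf g}
\def\T{\mathsf T}

\begin{document}

\begin{abstract}
Let $m$ be odd. We show that $(2+o(1))m$ variables force a non-trivial zero-one solution in any quadratic congruence modulo $m$ without constant term, as the greatest prime factor of $m$ tends to infinity. The constant $2$ is best possible.
\end{abstract}

\maketitle

For every integer $m\ge2$, let $\Z_m=\Z/m\Z$, let $P(m)$ be the greatest prime factor of $m$, and let $\omega(m)$ be its number of distinct prime factors. Given $f\in\Z[x_1,\dots,x_n]$ with $f(0)=0$, a \emph{root} of $f$ modulo $m$ will always mean a non-zero vector $x\in\{0,1\}^n$ such that $f(x)\equiv0\pmod m$.

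\medskip
We write $\g_d(m)$ for the least $n$ such that every such polynomial of degree at most $d$ has a root modulo $m$. The study of this invariant goes back to Baker and Schmidt \cite{BS}, and it has two well-known interpretations. Alon, Kleitman, Lipton, Meshulam, Rabin and Spencer \cite{AKLMRS} showed that it is the least number of edges forcing a hypergraph of maximum degree at most $d$ to contain a non-empty subfamily whose union has size divisible by $m$ (see also \cite{Grolmusz}). In complexity theory, a polynomial without a root is said to represent the OR function modulo $m$ \cite{BBR}.

\medskip
For all $d$ and $m$, one has
\begin{equation}\label{lower}
\g_d(m)\ge d(m-1)+1.
\end{equation}
For $d=2$, this is shown by the polynomial $\sum_{i=1}^{m-1}(x_i+y_i-x_iy_i)$. Equality holds in \eqref{lower} when $d=1$, and when $m$ is a prime power \cite{AKLMRS,BS}. For any other fixed $m$ it fails once $d$ is large, by a construction of Barrington, Beigel and Rudich \cite{BBR}.

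\medskip
Little is known for composite moduli, even when $d=2$. Gy\H{o}r \cite{Gyor} proved that $\g_2(6)=11$. General upper bounds can be found in \cite{BS,Lee,TB}, but we know of none that is linear in $m$. Lee \cite{Lee} obtained $\g_2(m)\le m^{O(\Omega(m))}$, where $\Omega(m)$ counts prime factors with multiplicity, and proposed the following.

\begin{conjecture}\label{conj}
One has $\g_2(m)=O(m)$.
\end{conjecture}

In this note we determine $\g_2(m)$ asymptotically for odd moduli having a large prime factor. For these, Conjecture \ref{conj} holds with the same constant as for prime powers.

\begin{theorem}\label{equiv}
As $m$ runs through the odd integers and $P(m)$ tends to infinity,
$$\g_2(m)\sim 2m.$$
\end{theorem}

This covers almost all odd integers, and all large odd squarefree ones. Theorem \ref{equiv} is a consequence of the following estimate.

\begin{theorem}\label{main}
There are constants $C$ and $q_0$ such that every odd $m$ with $P(m)\ge q_0$ satisfies
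$$\g_2(m)\le 2m+\frac{Cm}{\log P(m)}.$$
\end{theorem}

The proof removes from $m$, one at a time, the primes modulo which $f$ has bounded rank, but keeps one large prime to be treated exactly by the polynomial method. The removal rests on a theorem of Alon and Dubiner, and combining that theorem with an exact result at one large prime power is Girard's method for the Davenport constant \cite{Girard}. The primes that cannot be removed are treated by exponential sums, unless $f$ is the sum of a polynomial of low rank and a sparse one. A dichotomy of this kind is also central in \cite{Lee}. In the sparse case exponential sums do not give the constant $2$, and we argue instead with the range of an auxiliary integer polynomial.

\medskip
We use three results from the literature. Here $\|\theta\|$ is the distance from $\theta$ to the nearest integer.
\begin{enumerate}
\item[(A)] For each $r$ there is $c_r$ such that, for every prime $p$, any sequence of at least $c_rp$ elements of $\F_p^r$ has a non-empty zero-sum subsequence of length at most $p$ \cite{AD}.
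\item[(B)] Any sequence of at least $u(1+r\log u)$ elements of $\Z_u^r$ has a non-empty zero-sum subsequence \cite{EBK}.
\item[(C)] There is $C_0$ with the following property. If $0<\delta<1/2$ and $\|\alpha\lambda^2+\beta\lambda+\gamma\|>\delta$ for $\lambda=1,\dots,H$, then some integer $1\le v\le\delta^{-C_0}$ satisfies $\|v\alpha\|\le\delta^{-C_0}H^{-2}$ and $\|v\beta\|\le\delta^{-C_0}H^{-1}$. This is Weyl's inequality, in the form of \cite[Proposition 4.3]{GT}.
\end{enumerate}

\medskip
From now on $m$ is odd and large, and $W=\exp(\sqrt{\log m})$. A quantity is \emph{polylogarithmic} if it is at most $(\log m)^{O(1)}$. Characters take values in $\mathbb R/\Z$, and $e(\theta)=e^{2\pi i\theta}$. The variables are indexed by a set $Y$, whose subsets are identified with zero-one vectors. To \emph{delete} a variable is to set it to $0$. We write
$$f(x)=\sum_i a_ix_i+\sum_{i<j}b_{ij}x_ix_j,\qquad b(x,z)=\sum_{i,j}b_{ij}x_iz_j,$$
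where $b$ is symmetric with zero diagonal. Thus $f(x+z)=f(x)+f(z)+b(x,z)$ for all $x,z\in\Z^Y$.

\medskip
A crude bound will be useful:
\begin{equation}\label{crude}
\g_2(u)\le u^2(1+u\log u)+u .
\end{equation}
Indeed, by (B) we can choose $u$ disjoint non-empty sets in turn, each orthogonal to the previous ones for $b$ modulo $u$. Then $f$ is additive modulo $u$ on their unions, and $\g_1(u)=u$.

\medskip
A matrix over $\Z_k$ has \emph{rank at most $R$} if it factors through $\Z_k^R$. A \emph{$K$-minor at $p$} is a $K\times K$ submatrix of $b$, with disjoint sets of rows and columns, that is invertible modulo $p$. A set of variables is \emph{$(K,N)$-rich at $p$} if it still contains a $K$-minor at $p$ after any $N$ of its elements are deleted.

\begin{lemma}\label{poor}
Let $p$ be an odd prime, and assume that $Y$ is not $(K,N)$-rich at $p$.
\begin{enumerate}
\item[(i)] After deleting at most $N+2K$ variables, $f(x)$ modulo $p$ depends only on $L(x)$, for some homomorphism $L:\Z^Y\to\F_p^K$.
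\item[(ii)] There are at least $(|Y|-N)/p-O_K(1)$ disjoint non-empty subsets of $Y$, called blocks, such that $p$ divides $f$ on every union of blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete at most $N$ variables so that no $K$-minor remains. Take a largest minor $b[I,I']$, possibly empty, and delete $I\cup I'$. By maximality, $b$ now agrees modulo $p$, off the diagonal, with the matrix $\Gamma_{ij}=b[i,I']\,b[I,I']^{-1}b[I,j]$. This matrix is therefore symmetric, and its rank is less than $K$. On zero-one vectors $f(x)\equiv\frac12x^\T\Gamma x+\ell(x)$ with $\ell$ linear, so $L(x)=(\Gamma x,\ell(x))$ gives (i). For (ii), use (A) repeatedly to extract sets of size at most $p$ on which $L$ vanishes.
\end{proof}

In (ii), the function $f/p$ on unions of blocks is an integer polynomial of degree at most $2$ in one variable per block. Any root of it modulo $m/p$ gives a root of $f$ modulo $m$.

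\medskip
A \emph{switch} is a vector with entries in $\{0,1,-1\}$. The next lemma provides switches with a prescribed image under a linear map.

\begin{lemma}\label{reserve}
Let $L:\Z^Y\to A$ be a homomorphism to a finite Abelian group, let $\mathcal H$ be a graph on $Y$, and let $N\ge0$. After deleting at most $N\log_2|A|$ variables, the following holds. Outside any given set of at most $N$ variables there is an independent set $D$ with $|D|\le\log_2|A|$ such that, for every $i$ having no neighbour in $D$, one has $L(e_i)=L(r)$ for some switch $r$ supported on $D$.
\end{lemma}

\begin{proof}
Consider the largest size of an independent set whose subsets have distinct images under $L$. It is at most $\log_2|A|$. As long as it can be lowered by deleting at most $N$ variables, do so. At the end, a set $D$ of this largest size exists outside any $N$ given variables. If $i\notin D$ has no neighbour in $D$, then two subsets of $D\cup\{i\}$ have the same image, and exactly one of them contains $i$.
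\end{proof}

When no graph is mentioned, $\mathcal H$ is empty. Suppose that $D$ and $D'$ are two sets of variables, and that $r_i\in\Z^D$ and $r_i'\in\Z^{D'}$ for each $i$. Put
\begin{equation}\label{defE}
E_{ij}=b(e_i-r_i,\,e_j-r'_j),\qquad h=\tfrac12(E+E^\T),\qquad\Gamma=b-h .
\end{equation}
Since $b_{ij}-E_{ij}=b(r_i,e_j)+b(e_i-r_i,r_j')$, the symmetric matrix $\Gamma$ has rank at most $2|D|+2|D'|$ modulo any odd integer.

\medskip
Given switches $z_1,\dots,z_t$ with disjoint supports, their \emph{base} $x_0$ is the set of coordinates where some $z_i$ equals $-1$. Their \emph{cube} consists of the zero-one vectors $x_0+\sum\varepsilon_iz_i$ with $\varepsilon\in\{0,1\}^t$. We call the family an \emph{absorber modulo $u$} if $f$ vanishes modulo $u$ somewhere on this cube, whatever zero-one values the other variables take.

\medskip
If the switches are split into two families $(w_i)$ and $(v_j)$, then $f$ has the form $A(\lambda)+B(\mu)+\sum\lambda_i\mu_jb(w_i,v_j)$ on the cube. The following classical bilinear estimates then apply.

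\begin{lemma}\label{bilinear}
Let $A$ and $B$ be arbitrary real functions.
\begin{enumerate}
\item[(i)] If $\lambda,\mu$ are independent and uniform in $\{0,1\}^t$, then
$$\Big|\E\,e\Big(A(\lambda)+B(\mu)+\sum\theta_i\lambda_i\mu_i\Big)\Big|\le\exp\Big(-\sum\|\theta_i\|^2\Big).$$
\item[(ii)] If $\lambda,\mu$ are independent and uniform in $\{0,\dots,H-1\}^K$, and $M$ is a $K\times K$ integer matrix invertible modulo $k$, then
$$\big|\E\,e\big(A(\lambda)+B(\mu)+\lambda^\T M\mu/k\big)\big|\le\big(k^{-1/2}+k^{1/2}/H\big)^K.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the matrix $\left(\begin{smallmatrix}1&1\\1&e(\theta)\end{smallmatrix}\right)$ has operator norm $2\cos(\pi\|\theta\|/2)\le2e^{-\|\theta\|^2}$, and we take tensor products. For (ii), group $\lambda$ and $\mu$ by their residues modulo $k$. The matrix $(e(\lambda^\T M\mu/k))$ on $\Z_k^K$ has norm $k^{K/2}$, and the law of $\lambda$ modulo $k$ has Euclidean norm at most $(1/k+1/H)^{K/2}$.
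\end{proof}

We say that a set of variables has a \emph{sparse model} modulo a divisor $k_0$ of $m$ if $b_{ij}\equiv\Gamma_{ij}+h_{ij}\pmod{k_0}$ for all $i\neq j$ in this set, where:
\begin{itemize}
\item $\Gamma$ is a symmetric matrix over $\Z_{k_0}$ of polylogarithmic rank;
\item the $h_{ij}$ take a polylogarithmic number of values, and each non-zero value has order at least $m/(\log m)^{O(1)}$ in $\Z_{k_0}$;
\item the graph $\mathcal H$ of pairs with $h_{ij}\ne0$ has polylogarithmic maximum degree, and contains a matching of size at least $m/W$.
\end{itemize}
In particular, $m/k_0$ is then polylogarithmic. Our first proposition shows that sparse models are the only obstruction to absorption.

\begin{proposition}\label{dichotomy}
Let $u\mid m$, let $q\le m$ be prime, and let $X\subseteq Y$ with $|X|\le3m$. Let $L:\Z^X\to\F_q^\kappa$ be a homomorphism with $0\le\kappa\le100$. Assume that $X$ is $(100+20\kappa,\,m/\log^5m)$-rich at every prime dividing $u$. Then either $X$ contains an absorber modulo $u$ whose switches lie in $\ker L$, or deleting $O(m/\log^7m)$ variables from $X$ leaves a set with a sparse model modulo a divisor of $u$.
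\end{proposition}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
\emph{Step 1: a first family of switches.} Put $s=m/\log^{12}m$. We select pairs of switches $(w,v)$ one at a time. A pair is \emph{available} if $w$ and $v$ have disjoint supports of size at most $s$ in $X$, avoid the supports already used, lie in $\ker L$, and are orthogonal for $b$ modulo $u$ to all switches already selected. We run $\lceil\log^3m\rceil$ rounds. In each round, we keep selecting available pairs whose value $b(w,v)\in\Z_u$ is not a $\{0,\pm1\}$-combination of the earlier values of that round, until none is left. A round has at most $\log_2m$ pairs. So at most $2\log^4m$ pairs are selected in all, and they use $O(m/\log^8m)$ variables.

Let $\chi$ be a character of $\Z_u$. Suppose that $\sum\|\chi(b(w,v))\|>1/10$ in every round. Then Lemma \ref{bilinear}(i) shows that, for any values of the other variables,
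\begin{equation}\label{killed}
|\E\,e(\chi(f))|\le m^{-2}
\end{equation}
on the cube of the selected switches. Let $U$ be the set of the remaining non-trivial characters. If $\chi\in U$, the stopping rule, applied to a round where the sum is at most $1/10$, gives
\begin{equation}\label{small}
\|\chi(b(w,v))\|\le1/10\quad\text{for every pair $(w,v)$ still available.}
\end{equation}

\emph{Step 2: the characters in $U$.} Fix $\chi\in U$. The linear conditions defining availability amount to one homomorphism into a group $A$ with $\log_2|A|\le\log^6m-1$. Put $t=\lfloor s/\log^6m\rfloor\ge m/\log^{19}m$. Using Lemma \ref{reserve} with $N=0$, remove successively sets $D_1,\dots,D_{2t}$ from the unused variables, and let $X'$ be what is left. For $i\in X'$ and $1\le a\le2t$, we obtain a switch $z_i^a=e_i-r_i^a$ that satisfies the linear conditions, with $r_i^a$ supported on $D_a$. For $i\ne j$ and $a\ne a'$, let $\beta(i,a;j,a')\in[-\frac1{10},\frac1{10}]$ represent $\chi(b(z_i^a,z_j^{a'}))$. It is an integer multiple of $1/m$.

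Choose at random distinct $i_1,\dots,i_{2t}\in X'$ and a permutation $a_1,\dots,a_{2t}$ of $1,\dots,2t$. Let $M$ be the real $t\times t$ matrix with entries $M_{gl}=\beta(i_g,a_g;i_{t+l},a_{t+l})$. By \eqref{small}, $\|\delta^\T M\delta'\|\le1/10$ for all $\delta,\delta'\in\{0,\pm1\}^t$. Adding the entries of a row one at a time, and then the rows one at a time, we see that in fact $|\delta^\T M\delta'|\le1/10$. By Khinchin's inequality, the Euclidean norms of the rows of $M$ sum to at most $1$.

For $Z\ge1$, let $N_Z$ count the entries of absolute value at least $Z/m$ in the first row. By symmetry between rows, $\E\sqrt{N_Z}\le m/(tZ)$. Conditionally on $(i_1,a_1)$, let $\mu$ be the mean of $N_Z$. Its second moment is at most $\mu+2\mu^2$. H\"older's inequality then shows that $\sqrt{N_Z}$ has conditional mean at least $\varphi(\mu)/2$, where $\varphi(x)=\min(x,\sqrt x)$.

Let $d_Z(i,a,a')$ be the number of $j$ with $|\beta(i,a;j,a')|\ge Z/m$. Given $(i,a)$, its mean over $a'$ is at most $3m\mu/t$. Since $\varphi$ is concave, increasing, and vanishes at $0$,
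$$\E_{i,a,a'}\,\varphi\big(d_Z(i,a,a')\big)\le\frac{6m^2}{t^2Z}\le\frac{6\log^{38}m}{Z}.$$
Apply this with $Z=1$ and with $Z=\log^{50}m$. We find $a\neq a'$ such that all but $O(m/\log^{12}m)$ variables $i$ satisfy $d_1\le\log^{100}m$ and $d_{\log^{50}m}=0$, both for $(a,a')$ and for $(a',a)$. Delete the exceptions.

Now use \eqref{defE} with $r_i=r_i^a$ and $r'_i=r_i^{a'}$, modulo the order of $\chi$. The graph of $h$ has maximum degree at most $2\log^{100}m$, and $\|\chi(2h_{ij})\|\le2(\log m)^{50}/m$ for $i\ne j$. If this graph has a matching of size $m/W$, we have a sparse model and are done. Otherwise we delete a vertex cover of size at most $2m/W$, and $b$ then agrees off the diagonal with $\Gamma$. In either case $O(m/\log^8m)$ variables have been deleted.

\emph{Step 3: a second family of switches.} If $U$ is empty, then \eqref{killed} shows that the first family is an absorber. Otherwise, let $k$ be the least common multiple of the orders of the characters in $U$. Apply Step 2 to at most $\omega(k)$ of them, and use the Chinese remainder theorem. After $O(m/\log^7m)$ deletions, $b$ agrees modulo $k$, off the diagonal, with a symmetric matrix $\Gamma$ of polylogarithmic rank.

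Apply Lemma \ref{reserve} to $L'(y)=(L(y),\Gamma y)$ with $N=m^{0.8}$. Then every integer vector $y$ on the remaining variables with $\|y\|_1\le m^{0.75}$ has the same image under $L'$ as some switch of size at most $\|y\|_1(\log m)^{O(1)}$. This switch can be chosen to avoid any $m^{0.79}$ given variables. If two such switches $z,z'$ have disjoint supports, then $b(z,z')\equiv y^\T\Gamma y'\pmod k$.

Call $y$ \emph{short} if $L(y)=0$ and $\|y\|_\infty\le q^{1/10}$. For a prime $p\mid k$, take a $(100+20\kappa)$-minor $b[I,I']$ at $p$ among the remaining variables. The short vectors in $\Z^I$ span a subspace of $\F_p^I$ of codimension at most $10\kappa$. Otherwise, some $10\kappa+1$ coordinate vectors would span a subspace meeting it trivially. But the pigeonhole principle gives a non-zero short vector on these coordinates, and dividing it by the gcd of its entries gives a short vector that is non-zero modulo $p$. The same holds for $I'$. Hence there are short vectors $y_{g,p}$ and $y'_{l,p}$, for $1\le g,l\le100$, such that $(y_{g,p}^\T\Gamma y'_{l,p})$ is invertible modulo $p$.

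Put $y_g=\sum_p\xi_{g,p}y_{g,p}$ and $y'_l=\sum_p\xi'_{l,p}y'_{l,p}$. The determinant of $(y_g^\T\Gamma y'_l)$ has degree at most one in each of the $\xi$ and $\xi'$, and is a non-zero polynomial modulo every $p\mid k$. We fix these coefficients one at a time so that this remains true. Each must avoid at most one class modulo each $p$, so by Legendre's sieve it can be taken of size $m^{o(1)}$. Thus $\|y_g\|_1,\|y'_l\|_1\le m^{0.1+o(1)}$, and $(y_g^\T\Gamma y'_l)$ is invertible modulo $k$.

Let $H=2^\tau\in[m^{0.6},2m^{0.6})$. Represent all the vectors $2^iy_g$ and $2^iy'_l$ with $0\le i<\tau$ by switches with disjoint supports. If $\chi$ has order $k'>1$ dividing $k$, then $k'\ge3$, and Lemma \ref{bilinear}(ii) gives on their cube
$$|\E\,e(\chi(f))|\le\big(k'^{-1/2}+k'^{1/2}m^{-0.6}\big)^{100}\le k'^{-5}.$$
On the cube of the two families together, the sum of $|\E\,e(\chi(f))|$ over all non-trivial $\chi$ is therefore at most $m^{-1}+\sum_{k'\ge3}k'^{-4}<1$. So $f$ vanishes modulo $u$ somewhere on it.
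\end{proof}

We now turn to the sparse case, which contains the extremal example given after \eqref{lower}.

\begin{proposition}\label{sparse}
Assume that $2m+m/\log m\le|Y|\le3m$ and that $Y$ has a sparse model. Assume also that $Y$ is $(100,\,m/\log^3m)$-rich at every prime dividing $m$, except possibly at one prime $q\le\sqrt m$ with $q^2\nmid m$. Then $f$ has a root modulo $m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{sparse}]
Suppose that $f$ has no root. Let $k_0$ and $\mathcal H$ be as in the sparse model, and put $u=m/k_0$. Adjacency and independence refer to $\mathcal H$.

\smallskip
\emph{Step 1: enlarging the modulus.} Starting from $k=k_0$, we maintain a decomposition $b_{ij}\equiv\Gamma_{ij}+h_{ij}\pmod k$ for $i\ne j$, where $k_0\mid k\mid m$. The matrix $\Gamma$ is symmetric of rank at most $R$. The matrix $h$ is supported on $\mathcal H$ and reduces modulo $k_0$ to the original one, so it takes polylogarithmically many values. On zero-one vectors,
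$$f(x)\equiv\tfrac12x^\T\Gamma x+\ell(x)+\sum_{i<j}h_{ij}x_ix_j\pmod k$$
with $\ell$ linear. Put $L(x)=(\Gamma x,\ell(x))$.

Each stage begins with some cleaning. As long as some value occurs on an edge but on no matching of size $m/W^2$, delete a vertex cover of the edges with that value. Let $\mathcal C$ be the set of values left on edges. Then apply Lemma \ref{reserve} to $L$ and $\mathcal H$ with $N=m/W^3$. Fix one of the sets it provides, call it $B$, and delete the neighbours of $B$. Every variable $i$ now satisfies $L(e_i)=L(r_i)$ for a switch $r_i$ supported on $B$.

Next we select pairs of switches $(w,v)$ in $\ker L$, of size at most $W$, each pair orthogonal for $b$ modulo $m$ to the earlier ones. All supports must be disjoint, with independent union. Then $k\mid b(w,v)$. We try to obtain, for every prime $p\mid m/k$, a total of $u^3$ pairs with $kp\nmid b(w,v)$. If this succeeds, which it does trivially when $k=m$, we stop.

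Suppose instead that no further pair can be found for some $p$. The linear conditions on a new pair define a homomorphism into a group $A$ with $\log_2|A|\le(R+(\log m)^{O(1)})\log_2m$. Delete the used variables and their neighbours. Apply Lemma \ref{reserve} twice to this homomorphism, with $N=0$, to get sets $D$ and $D'$, deleting each with its neighbours in turn. Form $E$ as in \eqref{defE} from the resulting switches. If $i\ne j$ are not adjacent, then $kp\mid E_{ij}$, since otherwise we would have a further pair. If they are adjacent, then $E_{ij}\equiv h_{ij}\pmod k$. So \eqref{defE} gives a decomposition modulo $kp$ of rank at most $4\log_2|A|$, and we begin a new stage.

There are $O(\log\log m)$ stages. Hence $R\le\exp(O((\log\log m)^2))=W^{o(1)}$ throughout, which justifies the size bound $W$ above, and at most $m/W^{2-o(1)}$ variables are deleted. At the end $\mathcal C$ is non-empty, and each $c\in\mathcal C$ occurs on a matching of size at least $m/(2W^2)$.

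If the neighbours of the selected switches are deleted, $f$ is constant modulo $k$ on their cube. When this constant is $0$, $f$ vanishes modulo $m$ somewhere on the cube. Indeed, if a character of $k\Z_m$ has order divisible by $p$, its kernel lies in $kp\Z_m$. Lemma \ref{bilinear}(i) then bounds the corresponding mean by $\exp(-u^3/u^2)<1/u$.

\smallskip
\emph{Step 2: a lattice model.} Let $\Lambda=\Z^B\times\Z^{\mathcal C}$. For $\nu=(\sigma,\tau)\in\Lambda$, put
$$\Phi(\nu)=\tfrac12\sigma^\T\Gamma\sigma+\ell(\sigma)+\sum_{c\in\mathcal C}c\,\tau_c\ \in\Z_k.$$
For $x\subseteq Y$, let $\nu(x)$ have $\sigma=\sum_{i\in x}r_i$, and let its coordinate $\tau_c$ count the edges of value $c$ inside $x$. Then $f(x)\equiv\Phi(\nu(x))\pmod k$.

Let $\rho$ be an integer with $\sqrt m\le\rho\le m/W^4$. We claim that there are sets $x_0$ and $Y_1$, disjoint and with no edge between them, such that $|x_0|\le\rho W$, $|Y\setminus Y_1|\le\rho W$, and
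\begin{equation}\label{nozero}
\Phi(\nu)\ne0\quad\text{whenever $x\subseteq Y_1$ and $\|\nu-\nu(x_0+x)\|_\infty\le\rho$.}
\end{equation}
To see this, choose the following objects, with disjoint supports and no edges between any two of them:
\begin{itemize}
\item the switches of Step 1;
\item $2\rho$ edges of each value $c\in\mathcal C$;
\item for each $i\in B$ and each sign, $(|\mathcal C|+1)\rho$ switches $z$ with independent support and $L(z)=\pm L(e_i)$.
\end{itemize}
The last ones are supplied by Lemma \ref{reserve}. Let $Y_1$ be the complement of all these supports and their neighbours. Let $x_0$ consist of the bases of the switches, one end of each chosen edge, and the other end of half of the chosen edges of each value. Starting from $x_0+x$, we can change each $\tau_c$ by any amount up to $\rho$ by flipping second ends of edges. We can then use the last switches to give $L$ the value $L(\sigma)$. So if $\Phi(\nu)=0$, we reach a non-zero point where $k\mid f$, and the switches of Step 1 turn it into a root. This proves \eqref{nozero}.

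\smallskip
\emph{Step 3: $\Phi$ is essentially linear.} Take $\rho=\lfloor m/W^4\rfloor$. Fix $c\in\mathcal C$ and put $j=\gcd(c,k)$, which is polylogarithmic. Choose a unit $w_0$ of $\Z_k$ with $w_0c=j$, and put $\chi(a)=w_0a/k$. If $\nu\in j\Lambda$ is within $\rho/2$ of $\nu(x_0)$, then
$$\|\chi(\Phi(\nu))\|>\rho/(2k)\ge W^{-5}.$$
Otherwise, changing $\tau_c$ by at most $\rho/2$ would contradict \eqref{nozero}.

Put $V=W^{5C_0}$. Let $j'=W^{O(1)}$ be a multiple of $j$, let $\nu_1\in j'\Lambda$ be within $j'$ of $\nu(x_0)$, and let $y\in\Lambda$ satisfy $\|y\|_\infty\le V^2$. Then (C) applies to
$$\lambda\mapsto\chi(\Phi(\nu_1+\lambda j'y)),\qquad\text{with } H=m/W^{O(1)}.$$

First take $j'=j$. Since $V/H^2<1/k$, the element $\gamma(y)=\frac12j^2y^\T\Gamma y$ of $\Z_k$ has order at most $V$; here only the $B$-coordinates of $y$ matter. Let $v_1$ be the least common multiple of the orders of all $\gamma(y)$ with $y\in\Lambda$. For a given prime $p$, whether the $p$-part of the order of $\gamma(y)$ is maximal depends only on $y$ modulo $p$, and it is maximal for some zero-one vector $y$. If $v_1>V$, then either one of its maximal prime-power divisors exceeds $V$, or a product of several of them lies in $(V,V^2]$. In both cases we obtain $y$ with $\|y\|_\infty\le V^2$ and $\gamma(y)$ of order greater than $V$, a contradiction. So $v_1\le V$.

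Now take $j'=\gcd(k,j^2v_1)$, so that $j'\Gamma=0$ on $B\times B$. On $j'\Lambda$ we then have $\Phi(\nu)=\sum_a\alpha_a\nu_a$, where $a$ runs through $B\cup\mathcal C$. By (C), for $\|y\|_\infty\le V^2$ there is $1\le v\le V$ with
\begin{equation}\label{lin}
\Big\|v\,\chi\Big(j'\sum_a\alpha_ay_a\Big)\Big\|\le W^{O(1)}/m .
\end{equation}
In particular, each $\chi(j'\alpha_a)$ is within $W^{O(1)}/m$ of a fraction with denominator at most $V$. Let $v_2$ be the least common multiple of these denominators, in lowest terms. If $v_2>V$, some of these fractions generate a subgroup of $\mathbb Q/\Z$ of order in $(V,V^2]$. A generator of it is a combination with coefficients $0\le y_a\le V^2$, and this $y$ contradicts \eqref{lin}. So $v_2\le V$.

Put $d=\gcd(k,j'v_2)=W^{O(1)}$, and write $w_0j'v_2=dw_1$ with $w_1$ a unit of $\Z_k$. Then each $dw_1\alpha_a$ is represented by an integer of size $W^{O(1)}$ that is divisible by $d$. These integers are not all zero, because $c$ has order greater than $d$. Write them as $dg\hat\alpha_a$ with $g\ge1$ and $\gcd_a\hat\alpha_a=1$. Setting $F(\nu)=\sum_a\hat\alpha_a\nu_a$ and $\theta=gw_1^{-1}$, we have
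\begin{equation}\label{structure}
\Phi=\theta F+\frac kd\,\Psi
\end{equation}
for an integer polynomial $\Psi$. There is also $y_0\in\Lambda$ with $F(y_0)=1$ and $\|y_0\|_\infty\le W^{O(1)}$.

\smallskip
\emph{Step 4: the range of $F$.} Let $\mathcal T=\{F(\nu):\Phi(\nu)=0\}$. This set contains $k\Z$. By \eqref{structure}, its non-zero elements have absolute value at least $m/W^{O(1)}$.

Apply Step 2 afresh with $\rho=\lceil\sqrt m\rceil$. Put $F_0=F(\nu(x_0))$, so that $|F_0|\le m^{2/3}$. For $x\subseteq Y_1$, put $G(x)=F(\nu(x))$. This is an integer polynomial of degree at most $2$, with $G(0)=0$ and with quadratic terms only on edges. Let $G^-$ and $G^+$ be its minimum and maximum. We claim that
\begin{equation}\label{avoid}
\mathcal T\cap[F_0+G^-,\,F_0+G^+]=\emptyset .
\end{equation}
Suppose that $T=F(\nu^*)$ lies in this interval, with $\Phi(\nu^*)=0$. Flipping one variable changes $G$ by at most $W^{O(1)}$, so some $x\subseteq Y_1$ has $|F_0+G(x)-T|\le W^{O(1)}$. Choose $\nu\equiv\nu^*\pmod d$ within $d$ of $\nu(x_0+x)$, and add a multiple of $dy_0$ to make $F(\nu)=T$. Then $\Phi(\nu)=0$ by \eqref{structure}, contradicting \eqref{nozero}.

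It follows from \eqref{avoid} that $G^+-G^-<k$. Since $0\in\mathcal T$, we may also change the signs of $F$ and $\theta$ so that $F_0+G^->0$. In particular $G^->-m^{2/3}$.

At most $m^{3/4}$ variables $i\in Y_1$ have $G(e_i)\le0$. Otherwise, there would be an independent set of more than $m^{2/3}$ variables on which $G(e_i)$ is always negative or always zero. The first case contradicts the bound on $G^-$. In the second, $f$ is divisible by $k/d$ on all subsets of this set, and \eqref{crude} with modulus $md/k=W^{O(1)}$ gives a root.

Let $Y_2$ be the set of the other variables of $Y_1$, so that $|Y_2|\ge2m+m/(2\log m)$. Build $x\subseteq Y_2$ by adding elements as long as this increases $G$, and put $x'=Y_2\setminus x$. Then $G(x)\ge|x|$. For $i\in x'$ we have $G(x+e_i)-G(x)-G(e_i)\le-1$. Summing over $i\in x'$ gives
$$-m^{2/3}\le G(x+x')\le G(x)+G(x')-|x'|.$$
Hence $|Y_2|\le3G^++m^{2/3}$, and so $G^+>2m/3$. As $k>G^+$ divides $m$, we get $k=m$. Moreover, \eqref{avoid} shows that
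\begin{equation}\label{gap}
\mathcal T\cap[1,\,2m/3]=\emptyset .
\end{equation}

\emph{Step 5: conclusion.} Let $p^a$ exactly divide $m$, with $p$ not the exceptional prime. We claim that $\Phi$ is a multiple of $F$ modulo $p^a$. Suppose not, and let
$$\mathcal T_p=\{F(\nu)\bmod p^a:\ \Phi(\nu)\equiv0\bmod p^a\}.$$
We show that $\mathcal T_p$ contains a coset of the subgroup of order $p$ of $\Z_{p^a}$, or at least $(p+1)/2$ elements of this subgroup.

If $p$ divides every $c\in\mathcal C$, then $\Gamma$ has rank at least $100$ modulo $p$ by richness. The same is true on $B\times B$, since $\Gamma e_i=\Gamma r_i$. On each hyperplane $F=T$, the polynomial $\Phi$ thus has a non-singular zero modulo $p$. Hensel's lemma gives $\mathcal T_p=\Z_{p^a}$.

If $p\nmid c$ for some $c\in\mathcal C$, we can solve $\Phi\equiv0$ for $\tau_c$. So $\mathcal T_p$ is the image of $F-\hat\alpha_cc^{-1}\Phi$, which does not involve $\tau_c$. This function is not zero modulo $p^a$: otherwise $\hat\alpha_c$ would be a unit, as $F$ is onto, and $\Phi$ would be a multiple of $F$. On some line through $0$ it therefore equals $p^v(\alpha\lambda^2+\beta\lambda)$, with $v<a$ and $p\nmid\gcd(\alpha,\beta)$. If $v=a-1$, it takes at least $(p+1)/2$ values in the subgroup of order $p$. If $v<a-1$, choose $\lambda_0$ with $p\nmid2\alpha\lambda_0+\beta$. The values at $\lambda\equiv\lambda_0\pmod{p^{a-1-v}}$ then form a coset of that subgroup.

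In every case, $\mathcal T_p$ contains the class of $T=sm/p^a$ for some integer $1\le s\le2p^a/3$. Take $\nu$ realizing this class modulo $p^a$, with $\nu\equiv0\pmod{m/p^a}$, and add a multiple of $my_0$ so that $F(\nu)=T$. Then $T\in\mathcal T$, contrary to \eqref{gap}. This proves the claim.

Thus, for $x\subseteq Y_1$, the condition $G(x)=0$ implies that $f(x)$ is divisible by $m/q$, or by $m$ if there is no exceptional prime. The indicator function of $G(x)=0$ is
$$Q=\binom{G-G^-}{-G^-}\binom{G^+-G}{G^+}.$$
On zero-one vectors, $Q$ agrees with an integer polynomial of degree less than $2m$. Consider $Q\cdot(1-f^{q-1})$ over $\F_q$, or just $Q$ over $\mathbb Q$ if there is no exceptional prime. This polynomial equals $1$ at $0$, and has degree less than $|Y_1|$. The indicator function of $0$ has degree $|Y_1|$, so the polynomial is non-zero at some other point. That point is a root of $f$.
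\end{proof}

It remains to handle the large prime when $f$ has small rank modulo it. Let $Q$ be a multilinear polynomial over $\F_q$ whose value at a zero-one vector $x$ depends only on $L(x)$, where $L:\Z^Y\to\F_q^{100}$ is a homomorphism. Let $J$ be the support of a monomial of $Q$ that is maximal under inclusion. We shall use the following observation.

\smallskip
$(\ast)$ \emph{If $Y\setminus J$ contains an absorber modulo $u$ with switches in $\ker L$, and one further variable, then $f$ has a root modulo $u$ at which $Q\ne0$.}

\smallskip
Indeed, set the further variable and the base of the absorber to $1$, and the rest of $Y\setminus J$ to $0$. The monomial on $J$ survives, so the variables of $J$ can be chosen to make $Q\ne0$. Finally, $Q$ is constant on the cube of the absorber.

\begin{proposition}\label{terminal}
There is a constant $C_1$ with the following property. Let $q$ be a large prime, let $u\le q$ be odd, and let $Q$ be as above, with $Q(0)\ne0$. If
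$$|Y|/u-\deg Q\ge C_1q/\log q,$$
then $f$ has a root modulo $u$ at which $Q\ne0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{terminal}]
Call $|Y|/u-\deg Q$ the surplus, and write $m=uq$ for the current value of $u$. First replace $Y$ by a subset of maximal surplus, restricting $Q$ accordingly. If $Y$ is not $(21000,\,m/\log^2m)$-rich at some $p\mid u$, pass to the blocks of Lemma \ref{poor}(ii), replace $u$ by $u/p$, and start again. The degree of $Q$ does not increase, so the surplus drops by at most $q/\log^2m+O(1)$. The total drop is $O(q/\log q)$, and the surplus stays positive if $C_1$ is large. If we reach $u=1$, then $|Y|>\deg Q$, and $Q$ is non-zero at some point other than $0$.

Otherwise we end with $u\ge3$, with $Y$ of maximal surplus and rich at every $p\mid u$. Put $t=\lfloor m/\log^4m\rfloor$. Choose $t$ minors of size $21000$ at each $p\mid u$, all on disjoint sets of variables, and let $X$ be the union of these sets. By maximality of the surplus,
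$$\deg(Q|_{Y\setminus X})\ge\deg Q-|X|/u .$$
Extend a monomial of top degree of $Q|_{Y\setminus X}$ to a maximal monomial of $Q$, with support $J$. Then $|J\cap X|\le|X|/u$. Since $\omega(u)/u\le1/3$, the set $J$ contains at most a third of the variables chosen for any one prime. So, for each $p$, at least $t/4$ of the minors lose fewer than $18900$ of their $42000$ variables, and each of these still contains a $2100$-minor.

Set aside one variable of $X\setminus J$, and apply Proposition \ref{dichotomy} to the rest, with $\kappa=100$. A sparse model is impossible, as $u\le\sqrt m$. We thus obtain an absorber, and $(\ast)$ applies.
\end{proof}

Both theorems can now be deduced.

\begin{proof}[Proof of Theorem \ref{main}]
Put $q=P(m)$, and let $f$ have $\lfloor2m+Cm/\log q\rfloor$ variables. We modify $(f,Y,m)$ repeatedly, keeping $q\mid m$, and we delete variables if necessary so that $|Y|\le3m$ at every stage. Call $q$ \emph{poor} if $Y$ is not $(100,\,m/\log^2m)$-rich at $q$. Call a prime $p\ne q$ \emph{poor} if $Y$ is not $(21000,\,3m/\log^2m)$-rich at $p$.

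While some prime $p$ dividing $m/q$ is poor, pass to the blocks of Lemma \ref{poor}(ii) and replace $m$ by $m/p$. This lowers $|Y|/m$ by $O(1/\log^2m+p/m)$. The successive moduli decrease geometrically and are at least $q$, so the total loss is $O(1/\log q)$. If $C$ and then $q_0$ are large enough, we end with $m\ge q_0$, with no poor prime dividing $u=m/q$, and with
$$|Y|\ge2m+(C_1+4)\,m/\log q .$$
It suffices to find a root of this last polynomial.

Suppose that $q$ is not poor. Set one variable aside, and apply Proposition \ref{dichotomy} to the others, modulo $m$ and with $\kappa=0$. An absorber gives a root, once the variable set aside is put equal to $1$. A sparse model gives a root by Proposition \ref{sparse}.

Suppose now that $q$ is poor, so that $q\nmid u$. By Lemma \ref{poor}(i), after deleting at most $m/\log^2m+200$ variables, $f$ modulo $q$ depends only on a homomorphism $L$ into $\F_q^{100}$. Let $Q$ be the multilinear form of $1-f^{q-1}$ over $\F_q$. It has degree at most $2q$, and $Q(0)=1$. Any root modulo $u$ at which $Q\neq0$ is a root modulo $m$.

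If $u\le q$, Proposition \ref{terminal} provides such a root. If $u>q$, let $J$ be the support of a maximal monomial of $Q$, so that $|J|\le2q\le2\sqrt m$. Apply Proposition \ref{dichotomy} modulo $u$ to $Y\setminus J$ with one variable set aside. An absorber gives a root by $(\ast)$. A sparse model gives a root by Proposition \ref{sparse}, with $q$ as the exceptional prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Combine Theorem \ref{main} with the lower bound \eqref{lower}.
\end{proof}

In the language of \cite{AKLMRS}, Theorem \ref{main} reads as follows. If $m$ is odd and $P(m)\ge q_0$, then any family of at least $2m+Cm/\log P(m)$ sets, with no point in more than two of them, has a non-empty subfamily whose union has size divisible by $m$.

\medskip
Our argument does not decide whether $\g_2(m)=2m-1$, and it leaves out two classes of moduli. The first is that of even $m$. Lemma \ref{poor} fails for $p=2$, as the polynomial $\sum_{i<j}x_ix_j$ shows, since its parity depends on $\sum x_i$ modulo $4$. The second is that of odd $m$ with only small prime factors. There, the large prime $q$ would have to be replaced by a prime power, and Lemma \ref{poor}(i) controls $f$ only modulo a prime. We expect that $\g_2(m)\sim2m$ holds for these moduli as well.

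\end{document}
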